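\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ZZ{\mathcal{Z}}
\def\I{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Convergence of overshoots]{Convergence and geometric ergodicity of overshoots of zero mean random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the overshoot at the $n$th up-crossing of a level by a zero mean random walk converges in distribution, from every starting point and without any smoothness assumption on the increments. This proves a conjecture of Mijatovi\'c and Vysotsky. For arithmetic or spread out increments we give a necessary and sufficient condition, in terms of truncated moments, for the convergence to be geometric. The condition holds in all stable domains of attraction of index in $(1,2]$, and for index $1$ it holds exactly when the two tails are unbalanced. It does not follow from any absolute moment assumption weaker than finite variance. Finally, the convergence is uniform in the starting point if and only if one of the two ladder heights is integrable.
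\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=S_0+X_1+\dots+X_n$ on the real line, where the $X_k$ are independent copies of a random variable $X$ such that
\begin{equation}\label{eq:mean}
0<\E|X|<\infty,\qquad \E X=0.
\end{equation}
The walk crosses zero from below at the times
\[
T_n:=\min\{k>T_{n-1}:S_{k-1}<0\le S_k\},\qquad n\ge1,
\]
where $T_0:=0$, and the {\it overshoots} $O_n:=S_{T_n}$ form a Markov chain $O$. Let $\ZZ$ be the closed group generated by the support of $X$. After a change of scale, either $\ZZ=\Z$ (the {\it arithmetic} case) or $\ZZ=\R$. We write $\lambda$ for the counting measure in the first case and for the Lebesgue measure in the second. The law of $X$ is {\it spread out} if one of its convolution powers has a non-zero absolutely continuous part.

Mijatovi\'c and Vysotsky~\cite{MV} found that the probability measure
\[
\pi_+(dy):=\frac{2}{\E|X|}\,\I(y\ge0)\,\P(X>y)\,\lambda(dy)
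\]
is invariant for $O$. They proved that the law of $O_n$ tends to $\pi_+$ in total variation when $X$ is arithmetic or spread out, and noted that this fails in all other cases. They obtained a geometric rate when, in addition, $X$ has finite variance or is attracted to a stable law of index $\alpha\in(1,2)$ with jumps of both signs. In the finite variance case their bound is uniform in the starting point. They conjectured~\cite[Conjecture~1]{MV} that \eqref{eq:mean} alone gives weak convergence from every starting point. Uniqueness and ergodicity of $\pi_+$ under \eqref{eq:mean} are proved in their paper~\cite{MV2}. Vysotsky~\cite{Vys} extended the uniqueness to switching random walks, whose crossing chains were studied in the lattice case by Peign\'e and Vo~\cite{PV}. To our knowledge the conjecture has remained open; see the discussion in~\cite[Section~1.3]{Vys}.

The purpose of this paper is to find the exact range of validity of all three types of convergence. Theorem~\ref{thm:weak} proves the conjecture. Theorem~\ref{thm:geom} states that for arithmetic or spread out increments, $O$ is geometrically ergodic if and only if
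\begin{equation}\label{eq:crit}
\E[|X|;|X|>x]=O\Bigl(\bigl|\E[X;|X|>x]\bigr|+\frac1x\E[X^2\wedge x^2]\Bigr),\qquad x\to\infty.
\end{equation}
No regularity of the tails is assumed. Theorem~\ref{thm:unif} states that the convergence is uniform in the starting point if and only if at least one ladder height has finite mean.

Our proof of the conjecture follows the plan of Feller's proof of the renewal theorem~\cite[Section~XI.2]{Feller}, applied to the occupation measure of the walk between two consecutive up-crossings. For stationary chains, the passage from overshoots to such occupation measures is the inducing method of~\cite{MV2}. The proof of criterion~\eqref{eq:crit} uses the Green function of the walk killed near zero. Here the closest work is that of Uchiyama~\cite{Uch}, who bounded the potential kernel of an integer-valued walk under a condition on its characteristic function. His condition turns out to be equivalent to~\eqref{eq:crit}, and as a by-product we answer a question from~\cite{Uch}; see Section~\ref{sec:remarks}.

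\section{Weak convergence to the stationary distribution}

\subsection{Setting and results}
Assumption~\eqref{eq:mean} is in force throughout Sections 2--4. We write $\P_x$ and $\E_x$ when $S_0=x$. Positions of the walk always belong to $\ZZ$, and intervals of positions are understood to be intersected with $\ZZ$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{theorem}\label{thm:weak}
Under assumption~\eqref{eq:mean}, for every $b>0$,
\[
\lim_{n\to\infty}\ \sup_{|x|\le b}\ \sup_{y\ge0}\bigl|\P_x(O_n\le y)-\pi_+([0,y])\bigr|=0.
\]
\end{theorem}

By the Chung--Fuchs theorem, $S$ visits each non-empty open set $G\subset\ZZ$ infinitely often a.s. For any set $G$ put $\sigma_G:=\min\{k\ge1:S_k\in G\}$. If $G$ is open and non-empty, the functions $x\mapsto\P_x(\sigma_G>k)$ are upper semicontinuous and decrease to zero. Dini's theorem gives
\begin{equation}\label{eq:hit}
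\lim_{k\to\infty}\sup_{|x|\le b}\P_x(\sigma_G>k)=0,\qquad b>0.
\end{equation}
We will combine this with the usual {\it geometric trials} bound. Suppose that after each visit to a set, a certain event occurs within $k$ steps with conditional probability at least $c$. Then the expected number of visits before its first occurrence is at most $k/c$.

Let $N_k:=\max\{n:T_n\le k\}$ count the up-crossings, and introduce the occupation measures
\[
\nu_n^x(B):=\E_x\sum_{k\ge0}\I(S_k\in B,N_k=n)=\E_x\sum_{T_n\le k<T_{n+1}}\I(S_k\in B).
\]
Theorem~\ref{thm:weak} is a consequence of the next two statements.

\begin{proposition}\label{prop:shift}
For every $b>0$,
\[
\lim_{n\to\infty}\sup_{|x|\le b}\|\P_x(O_{n+1}\in\cdot)-\P_x(O_n\in\cdot)\|_{\TV}=0.
\]
\end{proposition}

\begin{proposition}\label{prop:occ}
For every $b>0$ there is a $C$ such that $\nu_n^x([z,z+1])\le C$ for all $|x|\le b$, $n\ge0$ and $z\in\ZZ$.
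\end{proposition}

For a function $f$ on $[0,\infty)$ put
\begin{equation}\label{eq:Phi}
\Phi_f(z):=\I(z<0)\,\E[f(z+X);z+X\ge0].
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weak}]
Let $n_j\to\infty$ and $|x_j|\le b$. It is enough to show that $\P_{x_j}(O_{n_j+1}\in\cdot)$ converges weakly to $\pi_+$ along a subsequence. The distribution functions then converge uniformly, because either $\pi_+$ has no atoms or all the laws are supported on $\Z$.

By Proposition~\ref{prop:occ} we may assume that $\nu_j:=\nu_{n_j}^{x_j}$ converges vaguely to a measure $\nu$. Since $X_{k+1}$ is independent of $(S_k,N_k)$,
\[
\nu_j*\P(X\in\cdot)-\nu_j=\P_{x_j}(O_{n_j+1}\in\cdot)-\P_{x_j}(O_{n_j}\in\cdot).
\]
Let $f$ be continuous with compact support. The functions $u_j(y):=\int f(y+z)\nu_j(dz)$ are uniformly bounded and converge pointwise to the continuous function $u(y):=\int f(y+z)\nu(dz)$. By Proposition~\ref{prop:shift}, $\E u_j(y+X)-u_j(y)\to0$. Hence $\E u(y+X)=u(y)$ for all $y$. The bounded martingale $u(S_k)$ converges a.s., so $u$ is constant by recurrence. Thus $\nu$ is translation invariant, that is, $\nu=c_0\lambda$ for some $c_0\ge0$.

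Now let $f$ be bounded and continuous on $[0,\infty)$. The function $\Phi_f$ is continuous $\lambda$-a.e.\ on $\ZZ$, and $|\Phi_f(z)|\le\|f\|_\infty\P(X\ge|z|)$. Since $\sum_{k\ge0}\P(X\ge k)<\infty$, Proposition~\ref{prop:occ} shows that large values of $|z|$ contribute uniformly little to $\int\Phi_f\,d\nu_j$. Therefore
\[
\E_{x_j}f(O_{n_j+1})=\int\Phi_f\,d\nu_j\longrightarrow c_0\int\Phi_f\,d\lambda=c_0\int_{[0,\infty)}f(y)\P(X>y)\lambda(dy).
\]
The choice $f=1$ gives $c_0=1/\E X^+=2/\E|X|$, so the limit is $\int f\,d\pi_+$.
\end{proof}

\subsection{The swapping argument}
We exhibit a binomial component in the number of up-crossings. The use of such components for smoothing is familiar from local limit theorems; see McDonald~\cite{McD}.

\begin{proof}[\bf Proof of Proposition~\ref{prop:shift}]
Pick $a_-<0<a_+$ in the support of $X$. If $\ZZ=\Z$, put $J:=\{-a_+\}$ and $A_\pm:=\{a_\pm\}$. If $\ZZ=\R$, put $\eps:=\min(a_+,|a_-|)/5$ and
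\[
J:=(-a_++\eps,-a_++2\eps),\qquad A_\pm:=(a_\pm-\eps,a_\pm+\eps).
\]
In both cases $J+A_+\subset[0,\infty)$, while $J$, $J+A_-$ and $J+A_++A_-$ lie in $(-\infty,0)$. So a pair of steps from $J$ produces one up-crossing if it belongs to $A_+\times A_-$, and none if it belongs to $A_-\times A_+$.

Let $\sigma_1:=\sigma_J$ and $\sigma_{i+1}:=\min\{k\ge\sigma_i+2:S_k\in J\}$. The pairs $(X_{\sigma_i+1},X_{\sigma_i+2})$ are independent copies of $(X_1,X_2)$. Denote by $\kappa_1<\kappa_2<\dots$ those $\sigma_i$ whose pair lies in $(A_+\times A_-)\cup(A_-\times A_+)$, and set $\xi_i:=\I(X_{\kappa_i+1}\in A_+)$. By \eqref{eq:hit}, used at time $0$ and at the times $\sigma_i+1$, each $\sigma_i$ is tight uniformly in $|x|\le b$. Hence the same is true of each $\kappa_m$.

Let $\Theta_i$ be the transformation of paths that exchanges $X_{\kappa_i+1}$ and $X_{\kappa_i+2}$. It changes the position of the walk only at time $\kappa_i+1$. It therefore preserves all the $\sigma_j$ and $\kappa_j$, flips $\xi_i$, and preserves $\xi_j$ for $j\ne i$. It also preserves $\P_x$, because on each invariant event $\{\kappa_i=k\}$ it is a fixed transposition of the increments.

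Fix $m$, and let $\tilde S$ be obtained from $S$ by applying $\Theta_i$ for all $i\le m$ with $\xi_i=1$. This path is invariant under $\Theta_1,\dots,\Theta_m$. Consequently, $(\xi_1,\dots,\xi_m)$ is uniform on $\{0,1\}^m$ and independent of $(\tilde S,\kappa_m)$. The paths $S$ and $\tilde S$ agree from time $\kappa_m+2$ on, and by that time $S$ has made $Z:=\xi_1+\dots+\xi_m$ more up-crossings than $\tilde S$. Write $\tilde O$ for the overshoots of $\tilde S$. Since $T_n\ge n$, on the event $\{\kappa_m+2<n\}$ we have $O_n=\tilde O_{n-Z}$ and $O_{n+1}=\tilde O_{n+1-Z}$. Conditioning on $\tilde S$ yields
\[
\|\P_x(O_{n+1}\in\cdot)-\P_x(O_n\in\cdot)\|_{\TV}\le\P_x(\kappa_m+2\ge n)+\|\P(Z\in\cdot)-\P(Z-1\in\cdot)\|_{\TV}.
\]
The last term equals $2^{-m}\binom{m}{\lfloor m/2\rfloor}$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{The bound on occupation measures}

\begin{proof}[\bf Proof of Proposition~\ref{prop:occ}]
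We may take $b\ge2$. Put $I:=[-b,b]$, $I':=[-b-1,b+1]$ and $G:=(-1,1)$. A visit to $(-2,0)$ followed by a visit to $(0,2)$ forces an up-crossing. Hence \eqref{eq:hit} and geometric trials give $\nu_n^x(I')\le C$ for all $x$ and $n$.

It remains to treat a unit interval $D$ disjoint from $I$. For $x\in I$, decomposing at the last visit to $I$ gives
\begin{equation}\label{eq:last}
\nu_n^x(D)=\sum_{i=0}^n\int_Iq_i(y)\,\nu_{n-i}^x(dy)\le C\sum_{i\ge0}\sup_{y\in I}q_i(y),
\end{equation}
where $q_i(y):=\E_y\sum_{1\le k<\sigma_I}\I(S_k\in D,N_k=i)$.

We replace these suprema by integrals. Given $y\in I$, move the starting point to any $y'\in[y,y+1)$ if $y\ge0$, or to any $y'\in(y-1,y]$ if $y<0$, keeping the increments. Before time $\sigma_I$ the two paths have the same up-crossings, and the shifted one avoids $G$ at positive times. Let $D'$ be the $1$-neighbourhood of $D$. Averaging over $y'$ we get
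\[
\sup_{y\in I}q_i(y)\le\int_{I'}\E_{y'}\sum_{1\le k<\sigma_G}\I(S_k\in D',N_k=i)\,\lambda(dy').
\]
Summation over $i$ removes the condition on $N_k$. When $S_0$ is distributed according to $\lambda$, the vectors $(S_0,\dots,S_k)$ and $(-S_k,\dots,-S_0)$ have the same distribution. Since $I'$ and $G$ are symmetric, the sum on the right of \eqref{eq:last} is at most
\[
\int_{D'}\E_{-z}\sum_{1\le k\le\sigma_G}\I(S_k\in I')\,\lambda(dz).
\]
The integrand is bounded uniformly in $z$ by \eqref{eq:hit} and geometric trials, and $\lambda(D')\le4$.
\end{proof}

\section{Geometric rate of convergence}

\subsection{Results}
In this section $X$ is arithmetic or spread out. Otherwise the law of $O_n$ under $\P_x$ is singular with respect to $\pi_+$, and there is no convergence in total variation. We call $O$ {\it geometrically ergodic} if there is an $r\in(0,1)$ such that
\[
\sup_nr^{-n}\|\P_x(O_n\in\cdot)-\pi_+\|_{\TV}<\infty\qquad\text{for $\pi_+$-a.e. }x.
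\]
For a function $V\ge1$ and a signed measure $\mu$, put $\|\mu\|_V:=\sup_{|f|\le V}|\int f\,d\mu|$. Let $\psi(t):=1-\E e^{itX}$ and, for $x>0$,
\begin{gather*}
p(x):=\bigl|\E[X;|X|\le x]\bigr|+\frac1x\E[X^2\wedge x^2],\\
w(x):=\E\bigl[|X|\min(1,|X|/x)\bigr],\qquad\rho(x):=1/w(x).
\end{gather*}
Set $\rho(0):=1/\E|X|$. The function $\rho$ is continuous, non-decreasing and unbounded, and $\rho(x)/x$ is non-increasing. Also $\E[|X|;|X|>x]\le w(x)$. Since $\E X=0$, we have $p\le2w$, and \eqref{eq:crit} is equivalent to $w(x)=O(p(x))$ as $x\to\infty$.

\begin{theorem}\label{thm:geom}
Assume~\eqref{eq:mean} and let $X$ be arithmetic or spread out. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the chain $O$ is geometrically ergodic;
\item condition \eqref{eq:crit} holds;
\item $\liminf_{t\downarrow0}|\psi(t)|/(t\,w(1/t))>0$.
\end{enumerate}
Suppose that they hold, and let $V:[0,\infty)\to[1,\infty)$ be any non-decreasing function such that
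\begin{equation}\label{eq:V}
\sup_{x\ge0}\frac1{V(x)}\E\bigl[X^+V(X^+)\,\rho(X^+\wedge x)\bigr]<\infty.
\end{equation}
Then for some $C>0$ and $r\in(0,1)$,
\begin{equation}\label{eq:rate}
\|\P_x(O_n\in\cdot)-\pi_+\|_V\le CV(x)r^n,\qquad x\ge0,\ n\ge1.
\end{equation}
The functions $V=1+\rho^\beta$ with $0<\beta<1$ always satisfy \eqref{eq:V}.
\end{theorem}

\begin{cor}\label{cor:ex}
Under the assumptions of Theorem~\ref{thm:geom}, the following is true.
\begin{enumerate}[\rm(i)]
\item If $X$ is in the domain of attraction of any stable law of index $\alpha\in(1,2]$, then \eqref{eq:rate} holds with $V(x)=1+x^\gamma$ for $0<\gamma<\alpha-1$. If $\E X^2<\infty$, it also holds for $\gamma\in\{0,1\}$.
\item Suppose that $\P(\pm X>x)=(c_\pm+o(1))\ell(x)/x$, where $\ell$ is slowly varying and $c_++c_-=1$. Then $O$ is geometrically ergodic if and only if $c_+\ne c_-$.
\item For every function $\ell\ge1$ tending to infinity, there is a symmetric integer-valued $X$ satisfying \eqref{eq:mean} and $\E[X^2/\ell(|X|)]<\infty$ for which $O$ is not geometrically ergodic.
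\end{enumerate}
\end{cor}

\begin{remark}
Part (i) extends \cite[Theorem~3]{MV} to one-sided stable laws and to the whole Gaussian domain of attraction. For $\alpha<2$, the arXiv version of that theorem is stated for a longer interval of $\gamma$. However, its proof uses the inequality $\sin(\pi(\alpha-\gamma))<0$, which needs $\gamma<\alpha-1$, and in that setting $\int x^\gamma\pi_+(dx)=\infty$ for $\gamma>\alpha-1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:geom}}
Put $\chi(x):=(1-|x|)^+$. For $x\in\ZZ$ we have $\int\chi(x-y)\lambda(dy)=1$ and $\chi(x)=\int e^{itx}\omega(t)\,dt$, where
\[
\omega(t):=\frac{\I(|t|\le\pi)}{2\pi}\ \text{ if }\ZZ=\Z,\qquad\omega(t):=\frac{1-\cos t}{\pi t^2}\ \text{ if }\ZZ=\R.
\]
On the support of $\omega$ we have $\Re\psi(t)\ge c\min(1,t^2)$; in the spread out case this uses the Riemann--Lebesgue lemma. So for $u,v\in\ZZ$ we can define
\begin{gather*}
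h(u,v):=\int\frac{(1-e^{itu})(1-e^{itv})}{\psi(t)}\,\omega(t)\,dt,\\
R(u):=h(u,-u)=\int|1-e^{itu}|^2\,\frac{\Re\psi(t)}{|\psi(t)|^2}\,\omega(t)\,dt,\qquad R^*(x):=1+\sup_{|u|\le x}R(u).
\end{gather*}
The function $h$ is real, symmetric and continuous, and $R$ is even and non-negative. The proof of the theorem is divided into four statements.

\begin{proposition}\label{prop:R}
We have $R^*(x)\ge c/p(x)$ for $x\ge1$; in particular, $R^*(x)\to\infty$. Each of the conditions {\rm(b)} and {\rm(c)} is equivalent to the bound $R^*\le C\rho$.
\end{proposition}

\begin{proposition}\label{prop:small}
For every $b>0$ there are an integer $k_0$ and a non-zero measure $\mu$ on $[0,1]$ such that $\P_x(O_1\in\cdot\,,T_1\le k_0)\ge\mu$ for all $|x|\le b$.
\end{proposition}

Let $\eta:=\min\{n\ge1:O_n\le1\}$.

\begin{proposition}\label{prop:drift}
If $R^*\le C\rho$ and $V$ is as in Theorem~\ref{thm:geom}, then
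\[
W(x):=\E_x\sum_{n=1}^\eta V(O_n)\le CV(x),\qquad x\ge0.
\]
\end{proposition}

\begin{proposition}\label{prop:nec}
If $\E_{x_0}\theta^\eta<\infty$ for some $x_0\ge0$ and $\theta>1$, then
\[
\sup_{x\ge1}R^*(x)\,\E[|X|;|X|>x]<\infty.
\]
\end{proposition}

The last bound has the form of Muckenhoupt's condition for Hardy's inequality~\cite{Muck}. Since $S$ need not be reversible, we cannot obtain it from a variational principle, and its proof is the main difficulty.

\begin{proof}[\bf Proof of Theorem~\ref{thm:geom}]
The chain $O$ is $\pi_+$-irreducible and aperiodic by \cite[Proposition~4]{MV}, and $[0,1]$ is a small set by Proposition~\ref{prop:small}. In this situation Meyn and Tweedie~\cite[Theorems~15.0.1 and~15.2.6]{MT} give two facts. First, geometric ergodicity implies that $\E_{x_0}\theta^\eta<\infty$ for some $x_0\ge0$ and $\theta>1$. Second, if a finite function $\bar V\ge1$ satisfies
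\begin{equation}\label{eq:drift}
\E_x\bar V(O_1)\le(1-\delta)\bar V(x)+C\I(x\le1),\qquad x\ge0,
\end{equation}
for some $\delta>0$, then \eqref{eq:rate} holds with $\bar V$ in place of $V$.

The first fact and Propositions~\ref{prop:nec} and~\ref{prop:R} show that (a) implies (b). Conditions (b) and (c) are equivalent by Proposition~\ref{prop:R}. Assume that they hold, and set $\bar V(x):=V(x)+W(x)\I(x>1)$. Then $V\le\bar V\le CV$ by Proposition~\ref{prop:drift}. Moreover $\E_x\bar V(O_1)=W(x)$, which equals $\bar V(x)-V(x)$ for $x>1$ and is bounded on $[0,1]$. This gives \eqref{eq:drift} and hence \eqref{eq:rate}.

To obtain (a), it remains to check \eqref{eq:V} for $V=1+\rho^\beta$. This function is at most $C\rho^\beta$. The inequality $\E[|X|;|X|>x]\le1/\rho(x)$ and the continuity of $\rho$ give $\E[|X|;\rho(|X|)>y]\le1/y$ for all $y>0$. By Fubini's theorem,
\[
\E\bigl[|X|\rho(|X|)^\beta\rho(|X|\wedge x)\bigr]\le\int_0^{\rho(x)}(1+\beta)y^{\beta-1}dy+\rho(x)\int_{\rho(x)}^\infty\beta y^{\beta-2}dy=C\rho(x)^\beta.\qedhere
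\]
\end{proof}

\subsection{The Green function of the killed walk}
Put
\[
\tau_z:=\min\{k\ge0:|S_k-z|\le1\},\qquad\tau:=\tau_0,\qquad\phi_z(x):=\P_x(\tau_z<\tau).
\]
In the arithmetic case $h(x,-y)$ is the Green function of the walk killed at zero; see Spitzer~\cite[Chapter~VII]{Spitzer}, and Port and Stone~\cite{PS} for the general potential theory. The next lemma belongs to this circle of ideas. We prove it in a form that covers both of our cases.

\begin{lemma}\label{lem:h}
We have $h(0,\cdot)=0$ and
\begin{equation}\label{eq:cocycle}
h(u,v)+h(u+v,z)=h(v,z)+h(u,v+z).
\end{equation}
There is a constant $K$ such that, for all values of the variables in $\ZZ$:
\begin{enumerate}[\rm(i)]
\item $|h(u,v)|\le K$ and $|\E h(u+X,v)|\le K$ if $|u|\le1$;
\item $\bigl|\E_x\sum_{k<\tau}\chi(S_k-y)-h(x,-y)\bigr|\le K$;
\item $-K\le h(u,v)\le R(u)+K$ and $|h(u+v,z)-h(v,z)|\le R(u)+K$;
\item $|\phi_z(x)R(z)-h(x,-z)|\le K$;
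\item $h(z,y)\le2h(x,y)+K$ whenever $R(z)\ge2R(x-z)+K$;
\item $\E\int(h(y+X,z)-h(y,z))^2\lambda(dy)\le2R(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
The two identities hold for the integrands. For $q\in[1/2,1)$ let
\[
G_q(x):=\sum_{k\ge0}q^k\E_x\chi(S_k)=\int\frac{e^{itx}\omega(t)}{1-q+q\psi(t)}\,dt.
\]
The denominator has modulus at least $\frac12\Re\psi(t)$. By dominated convergence,
\begin{equation}\label{eq:lim}
h(u,v)=\lim_{q\uparrow1}\bigl[G_q(0)-G_q(u)-G_q(v)+G_q(u+v)\bigr].
\end{equation}
Expanding $e^{itx}$ to the first order for $|t|\le1$, we get $G_q(x)=G_q(0)+l_qx+O(1)$ with some real $l_q$, uniformly in $q$ and locally uniformly in $x$. On the other hand, $G_q(x)=\E_x[q^\tau G_q(S_\tau)]\le\sup_{[-1,1]}G_q$. Taking $x=\pm2$ gives $2|l_q|\le|l_q|+O(1)$. Thus $l_q$ is bounded, and $G_q-G_q(0)$ is locally bounded uniformly in $q$.

Let $|u|\le b$, and let $\sigma\ge0$ be the first time when $|S_\sigma|\le b+1$. Both $\chi(S_k)$ and $\chi(S_k+u)$ vanish for $k<\sigma$, so
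\[
G_q(v)-G_q(u+v)=\E_v\bigl[q^\sigma(G_q(S_\sigma)-G_q(u+S_\sigma))\bigr].
\]
This is bounded uniformly in $q$, $v$ and $|u|\le b$. By \eqref{eq:lim}, $h$ is bounded on $[-b,b]\times\ZZ$ for every $b$. The definition of $h$ also gives
\[
h(x,-y)-\E h(x+X,-y)=\chi(x-y)-\chi(x),
\]
and (i) follows. Since $h(\cdot,-y)$ is bounded, optional stopping yields
\begin{equation}\label{eq:stop}
h(x,-y)=\E_xh(S_\sigma,-y)+\E_x\sum_{k<\sigma}\chi(S_k-y)
\end{equation}
for every stopping time $\sigma\le\tau$.

The choice $\sigma=\tau$ proves (ii), and shows that $h$ is bounded below. With $z=-v$, identity \eqref{eq:cocycle} reads $h(u,v)+h(u+v,-v)=R(v)$. By symmetry this gives the upper bound on $h$ in (iii). The second part of (iii) follows from $h(u+v,z)-h(v,z)=h(u,v+z)-h(u,v)$.

Next take $\sigma=\tau\wedge\tau_z$. By (i) and (iii), $\E_xh(S_\sigma,-y)=\phi_z(x)h(z,-y)+O(1)$ uniformly in all variables. For $y=z$ the sum in \eqref{eq:stop} vanishes, which proves (iv). For general $y$ the sum is non-negative, so $h(x,-y)\ge\phi_z(x)h(z,-y)-C$. By (iii) and (iv),
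\[
\phi_z(x)R(z)\ge R(z)-R(x-z)-C.
\]
Hence $\phi_z(x)\ge1/2$ under the condition in (v), provided that $K$ is large enough. As $h$ is bounded below, (v) follows.

Finally, Plancherel's theorem and the bound $\omega\le1/(2\pi)$ give
\[
\int(h(y+s,z)-h(y,z))^2\lambda(dy)\le\int\frac{|1-e^{its}|^2|1-e^{itz}|^2}{|\psi(t)|^2}\,\omega(t)\,dt.
\]
Put $s=X$ and use $\E|1-e^{itX}|^2=2\Re\psi(t)$ to get (vi).
\end{proof}

By (iii), a bounded change in either argument changes $h$ by a bounded amount, and
\begin{equation}\label{eq:Rlip}
|R(u+v)-R(v)|\le2R(u)+2K.
\end{equation}
By (ii), the measure $g_x(B):=\E_x\sum_{k<\tau}\I(S_k\in B)$ satisfies
\begin{equation}\label{eq:g}
g_x([y_1,y_2])\le\int_{[y_1-1,\,y_2+1]}(h(x,-y)+K)\,\lambda(dy).
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:R}]
\underline{The lower bound.} We use Pruitt's truncation estimate~\cite{Pruitt}. Let $x\ge1$ and $n:=\lfloor x/(10p(x))\rfloor$. The probability that $|X_k|>x$ for some $k\le n$ is at most $np(x)/x\le1/10$. The variable $X\I(|X|\le x)$ has mean at most $p(x)$ in modulus and variance at most $xp(x)$. Since $np(x)\le x/2$, Kolmogorov's inequality gives
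\[
\P\Bigl(\max_{k\le n}|S_k-S_0|>x\Bigr)\le\frac1{10}+\frac{4np(x)}x\le\frac12.
\]
Start the walk at $y:=\lceil x\rceil+2$. Then \eqref{eq:g} and Lemma~\ref{lem:h}(iii) yield
\[
\frac{x}{20p(x)}\le\frac{n+1}2\le g_y([y-x,y+x])\le(2x+3)(R(y)+2K)\le CxR^*(x).
\]
This proves that $R^*\ge c/p$. In particular, $R^*\le C\rho$ implies $w=O(p)$, which is (b).

\underline{(b) implies (c).} Let $\psi^*(t):=\sup_{0\le s\le t}|\psi(s)|$. From $\E X=0$ and $|e^{iy}-1-iy|\le2|y|\min(1,|y|)$ we get $\psi^*(t)\le2tw(1/t)$. In the other direction,
\[
\psi^*(t)\ge\frac1t\int_0^t\Re\psi(s)\,ds\ge c\,\E[1\wedge(tX)^2].
\]
The inequality $|\sin y-y\I(|y|\le1)|\le1\wedge y^2$ gives
\[
t\,|\E[X;|X|\le1/t]|\le|\psi(t)|+\E[1\wedge(tX)^2].
\]
Thus $\psi^*(t)\ge ctp(1/t)$. Under (b) there is therefore a $c_1>0$ such that $\psi^*(t)\ge c_1tw(1/t)$ for small $t$.

The function $|\psi|^{1/2}$ is subadditive. This follows from the Cauchy--Schwarz inequality and the identity
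\[
\psi(s+t)=\psi(s)+\psi(t)-\E[(1-e^{isX})(1-e^{itX})].
\]
Fix an integer $n\ge6/c_1$. Since $w$ is non-increasing, for small $t$ we have
\[
6tw(1/t)\le\psi^*(nt)\le2n^2|\psi(t)|+2\psi^*(t)\le2n^2|\psi(t)|+4tw(1/t).
\]
Hence $|\psi(t)|\ge n^{-2}tw(1/t)$.

\underline{(c) implies $R^*\le C\rho$.} For $\ZZ=\Z$ this is due to Uchiyama~\cite[Theorem~2]{Uch}, and the computation below is a version of his. By Fubini's theorem,
\[
\Psi(t):=\int_0^t\frac{\Re\psi(s)}{s^2}\,ds=\E\Bigl[|X|\int_0^{t|X|}\frac{1-\cos s}{s^2}\,ds\Bigr].
\]
So $\Psi(t)$ lies between two positive multiples of $w(1/t)$. By (c), for $u>0$,
\[
R(u)\le C+C\int_0^\infty\min(1,t^2u^2)\,\rho(1/t)^2\,d\Psi(t).
\]
The integral over $t>1/u$ is at most $C\int_{1/u}^\infty\Psi^{-2}d\Psi\le C\rho(u)$. For $t\le1/u$ we have $tu\rho(1/t)\le\rho(u)$, so the rest is at most $\rho(u)^2\Psi(1/u)\le C\rho(u)$.
\end{proof}

\subsection{Minorization and drift}

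\begin{proof}[\bf Proof of Proposition~\ref{prop:small}]
We use the rearrangement idea of \cite[Proposition~4]{MV}. Choose a bounded interval $D\subset(-\infty,0)$ such that $\mu_0(B):=\int_D\P(z+X\in B)\lambda(dz)$ is a non-zero measure on $[0,1]$. We claim that for some $k_0$,
\[
\sum_{k<k_0}\P_x(S_k\in\cdot)\ge c\lambda\ \text{ on }D,\qquad|x|\le b.
\]
If $\ZZ=\Z$, this is clear from \eqref{eq:hit}. In the spread out case, some convolution power of the law of $X$ dominates a multiple of $\lambda$ on an interval $(a-2\eps,a+2\eps)$. Cover $D$ by finitely many intervals $(y-\eps,y+\eps)$ and apply \eqref{eq:hit} to their translates by $-a$; the claim follows.

If $X_1\le\dots\le X_k$ and $S_k<0$, then $T_1>k$. By exchangeability, $\P_x(S_k\in B,T_1>k)\ge\P_x(S_k\in B)/k!$ for $B\subset D$. One more step of the walk gives the assertion with $\mu=c\mu_0/k_0!$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:drift}]
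Since $T_\eta$ is a stopping time, $W(x)=\E_x\sum_{k<T_\eta}\Phi_V(S_k)$, with $\Phi_V$ given by \eqref{eq:Phi}. As $V$ is non-decreasing, $\Phi_V(y)\le\E[V(X);-X\le y<0]$.

We have $g_x([-s,0))=0$ for $s\le1$. For $s>1$ we use \eqref{eq:g}, Lemma~\ref{lem:h}(iii) and the symmetry of $h$. This gives $g_x([-s,0))\le Cs\rho(s\wedge x)$ for all $s,x\ge0$. By \eqref{eq:V},
\begin{equation}\label{eq:first}
\E_x\sum_{k<\tau}\Phi_V(S_k)\le C\,\E\bigl[X^+V(X^+)\rho(X^+\wedge x)\bigr]\le CV(x).
\end{equation}
For $|y|\le1$, \eqref{eq:g} and Lemma~\ref{lem:h}(i) give $\E g_{y+X}([-s,0))\le Cs$. Hence
\begin{equation}\label{eq:exc}
\E_y\sum_{0\le k<\sigma_{[-1,1]}}\Phi_V(S_k)\le\E V(X^+)+C\,\E[X^+V(X^+)],
\end{equation}
and the right-hand side is finite by \eqref{eq:V} with $x=0$.

Split the path at its visits to $[-1,1]$. By Proposition~\ref{prop:small} and geometric trials, the expected number of such visits before $T_\eta$ is bounded uniformly in $x$. The claim now follows from \eqref{eq:first}, \eqref{eq:exc} and the strong Markov property.
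\end{proof}

\subsection{Necessity of the criterion}

\begin{proof}[\bf Proof of Proposition~\ref{prop:nec}]
For an integer $z\ge3$ put $F_\pm(y):=h(y,\pm z)$. No constant below depends on $z$ or on the parameter $L$ introduced in Step~2.

\underline{Step 1: crossings between visits to a distant interval.} Let $J:=[z-1,z+1]$ and $f(x):=\E_x\theta^\eta$. There is a $k$ such that $\P_{x_0}(S_k\in J)>0$. A path from $x_0$ to $J$ with non-increasing increments stays non-negative, so $\P_{x_0}(S_k\in J,T_1>k)>0$ by exchangeability. The Markov property shows that $f_*:=\inf_Jf$ is finite. Fix an $x\in J$ with $f(x)\le2f_*$.

Under $\P_x$, let $M$ be the number of up-crossings made by the time of the last visit to $J$ before $\tau$. Then $M\ge j$ means that the first visit to $J$ at or after $T_j$ precedes $\tau$. On this event all the overshoots up to that visit exceed $1$. The strong Markov property gives $f(x)\ge\theta^j\P_x(M\ge j)f_*$, and so $\E_xM\le2/(\theta-1)$. The same piece of the path has $M$ down-crossings. Therefore
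\begin{equation}\label{eq:M}
\E_x\sum_{k<\tau}\I(S_kS_{k+1}<0)\,\phi_z(S_{k+1})=2\E_xM\le C.
\end{equation}

By Lemma~\ref{lem:h}(ii)--(iv), there is a constant $K_1\ge K$ such that
\[
\E_x\sum_{k<\tau}\chi(S_k-y)\ge(F_+(-y)-K_1)^+,\qquad R(z)\phi_z(u)\ge(F_-(y')-K_1)^+
\]
for all $y$ and all $|u-y'|\le1$. By Lemma~\ref{lem:h}(i), these lower bounds vanish when $|y|\le1$ and $|y'|\le1$, respectively. Insert the factor $1=\int\chi(S_k-y)\lambda(dy)$ in \eqref{eq:M}, and apply the bounds with $u=S_{k+1}$ and $y'=y+X_{k+1}$. If $|S_k-y|\le1$ and $|y|,|y'|>1$, then $S_k$ and $S_{k+1}$ have the signs of $y$ and $y'$. We obtain
\begin{equation}\label{eq:cross}
\E\int\I(y(y+X)<0)\,(F_+(-y)-K_1)^+(F_-(y+X)-K_1)^+\lambda(dy)\le CR(z).
\end{equation}
Define
\begin{multline*}
\Gamma(y,y'):=(F_-(y')-F_-(y))^2+(F_+(-y')-F_+(-y))^2\\
+\I(yy'<0)(F_+(-y)-K_1)^+(F_-(y')-K_1)^+.
\end{multline*}
Lemma~\ref{lem:h}(vi) and \eqref{eq:cross} give
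\begin{equation}\label{eq:Gamma}
\E\int\Gamma(y,y+X)\,\lambda(dy)\le CR(z).
\end{equation}

\underline{Step 2: approximate subadditivity.} Given $L\ge3$, let $z$ be the smallest positive integer with $R(z)\ge4R^*(L)+3K$. It exists by Proposition~\ref{prop:R} and \eqref{eq:Rlip}, and it satisfies $z>L$ and $R(z)\le CR^*(L)$. For $|y|\le L$, inequality \eqref{eq:Rlip} gives $R(y\pm z)\ge2R(y)+K$. By Lemma~\ref{lem:h}(v), $h(y',y\pm z)\le2F_\pm(y')+K$ for every $y'$. Now \eqref{eq:cocycle} shows that each of the functions $F=F_\pm$ satisfies
\[
h(y,y')+F(y+y')\le F(y)+2F(y')+K.
\]
Since $h\ge-K$ and $F(0)=0$, for $|y|\le L$ and all $y'$ we have
\begin{equation}\label{eq:sub}
F(y+y')\le F(y)+2F(y')+2K,\qquad R(y)\le F(y)+2F(-y)+K.
\end{equation}

\underline{Step 3: the functions $F_\pm$ cannot be small too often.} Let $s\in\ZZ$ satisfy $s_0\le s\le L$, where $s_0$ is a large constant. Put $a:=R^*(s)/50$ and
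\[
\Lambda_\pm:=\{u\in[0,s):F_\pm(u)\le a\text{ and }F_\pm(u-s)\le a\}.
\]
We claim that $\lambda(\Lambda_\pm)\le s/4$.

Suppose that this fails for one of the signs, which we omit from the notation. Let $\Lambda':=\Lambda$ if $\ZZ=\R$. If $\ZZ=\Z$, let $\Lambda'$ be the union of the real intervals $[u,u+1)$ over $u\in\Lambda$. Regard $\Lambda'$ as a subset of the circle $\R/s\Z$; its length exceeds $s/4$. By Raikov's theorem~\cite{Raikov} (see also Kneser~\cite{Kneser}), the sum of two non-empty measurable subsets $A,B$ of this circle has inner measure at least $\min(s,|A|+|B|)$. Thus $\Lambda'+\Lambda'$ fills more than half of the circle, and the four-fold sum of $\Lambda'$ is the whole circle.

So every $y\in\ZZ$ with $|y|<s$ can be written as $u_1+\dots+u_4-js$ with $u_i\in\Lambda'$ and an integer $j$. Since $0\le u_i<s$, necessarily $0\le j\le4$. Subtract $s$ from $j$ of the summands, and take integer parts if $\ZZ=\Z$. This gives
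\[
y=y_1+\dots+y_4+\delta,\qquad|y_i|\le L,\quad F(y_i)\le a,\quad|\delta|\le4.
\]
Three applications of the first inequality in \eqref{eq:sub}, together with Lemma~\ref{lem:h}(iii), yield $F(y)\le15a+C$. The second inequality then gives $R(y)\le45a+C$ for all $|y|<s$. By \eqref{eq:Rlip}, $R^*(s)\le0.9R^*(s)+C$. Since $R^*\to\infty$, this is impossible for large $s_0$, and the claim is proved.

\underline{Step 4: conclusion.} Increase $s_0$ so that $s_0\ge4$ and $R^*(s_0)\ge200K_1$. By Step~3, the points $v\in(0,s)$ such that $v\notin\Lambda_-$ and $s-v\notin\Lambda_+$ form a set of measure at least $s/2-1\ge s/4$. For such $v$,
\[
\max\{F_-(v),F_-(v-s)\}>a,\qquad\max\{F_+(-v),F_+(s-v)\}>a.
\]
Either the two values in one of these pairs differ by more than $a/2$, or all four values exceed $a/2$. As $K_1\le a/4$, in both cases $\Gamma(v-s,v)$ and $\Gamma(v,v-s)$ are at least $(a/4)^2$. Hence $\int\Gamma(y,y\pm s)\lambda(dy)\ge csR^*(s)^2$, and \eqref{eq:Gamma} gives
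\begin{equation}\label{eq:Hardy}
\E\bigl[|X|R^*(|X|)^2;s_0\le|X|\le L\bigr]\le CR^*(L),\qquad L\ge s_0.
\end{equation}
For $x\ge s_0$, partition $(x,\infty)$ into the intervals
\[
D_k:=\{s>x:2^kR^*(x)\le R^*(s)<2^{k+1}R^*(x)\},\qquad k\ge0.
\]
Letting $L$ increase through $D_k$ in \eqref{eq:Hardy}, we get $\E[|X|;|X|\in D_k]\le C2^{-k}/R^*(x)$. It remains to sum over $k$.
\end{proof}

\subsection{Examples}

\begin{proof}[\bf Proof of Corollary~\ref{cor:ex}]
(i) The function $m_2(x):=\E[X^2;|X|\le x]$ is regularly varying with index $2-\alpha$, and
\[
x\,\E[|X|;|X|>x]/m_2(x)\to(2-\alpha)/(\alpha-1);
\]
see \cite[Sections~VIII.9 and~XVII.5]{Feller}. Thus \eqref{eq:crit} holds, and $w$ is regularly varying with index $1-\alpha$. For $x\ge1$, a dyadic decomposition bounds the expectation in \eqref{eq:V} by
\[
C+C\sum_{1\le2^k\le x}2^{k\gamma}+C\rho(x)\sum_{2^k>x}2^{k\gamma}w(2^k).
\]
By Potter's bounds this is $O(x^\gamma)$ when $0<\gamma<\alpha-1$. If $\E X^2<\infty$, then $\rho(x)\le C(1+x)$, and \eqref{eq:V} is immediate for $\gamma\in\{0,1\}$.

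(ii) Put $\bar\ell(x):=\int_x^\infty\ell(y)y^{-1}dy$. By Karamata's theorem, $\ell=o(\bar\ell)$ and $\E[X^2\wedge x^2]/x\sim2\ell(x)$. Therefore $\E[|X|;|X|>x]\sim\bar\ell(x)$ and $p(x)=(|c_+-c_-|+o(1))\bar\ell(x)$.

(iii) Let $X$ be symmetric with $\P(|X|=n_k)=q_k:=(k!/n_k)^2$ for $k\ge2$, and put the remaining mass at $\pm n_1$, where $n_1:=1$. Choose the integers $n_k$ to grow so fast that $n_k>kn_{k-1}$, $q_2\le1/4$, $q_{k+1}\le q_k/2$, and both series $\sum(k!)^2/n_k$ and $\sum(k!)^2/\ell(n_k)$ converge. At $x=n_k/k$,
\[
\E[X^2\wedge x^2]\le\sum_{j=1}^{k-1}(j!)^2+2x^2q_k\le4((k-1)!)^2.
\]
So $p(x)\le4(k!)^2/(kn_k)$, whereas $\E[|X|;|X|>x]\ge(k!)^2/n_k$. Thus \eqref{eq:crit} fails.
\end{proof}

\section{Uniformity in the starting point}

Let $H^+$ and $H^-$ be the first positive and the first negative value of the walk started at zero. An integral test for their integrability is due to Chow~\cite{Chow}. For instance, $\E(X^+)^2<\infty$ implies $\E H^+<\infty$ whatever the negative tail is; see Chow and Lai~\cite{CL}.

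\begin{theorem}\label{thm:unif}
Under assumption~\eqref{eq:mean}, the convergence in Theorem~\ref{thm:weak} is uniform over all $x\in\ZZ$ if and only if
\begin{equation}\label{eq:ladder}
\min(\E H^+,\E|H^-|)<\infty.
\end{equation}
If $X$ is arithmetic or spread out, then \eqref{eq:ladder} is also equivalent to the existence of $C>0$ and $r\in(0,1)$ such that $\sup_x\|\P_x(O_n\in\cdot)-\pi_+\|_{\TV}\le Cr^n$ for all $n$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $U$ be the renewal measure of $H^+$, which is bounded on unit intervals. Under $\P_{-y}$ with $y>0$, the variable $O_1$ is the overshoot of the ascending ladder height process over the level $y$. Hence for $b>0$,
\[
\P_{-y}(O_1>b)=\int_{[0,y)}\P(H^+>b+y-u)\,U(du)\le C\sum_{k=0}^{\lceil y\rceil}\P(H^+>b+k),
\]
and $\P_{-y}(O_1\le b)\le U([y,y+b])$. The first bound shows that these laws are tight for bounded $y$, and tight over all $y>0$ if $\E H^+<\infty$. If $\E H^+=\infty$, the second bound and the renewal theorem show that $O_1\to\infty$ in probability as $y\to\infty$. The same three statements, with $|H^-|$ in place of $H^+$, hold for the modulus of the first negative value of $S$ under $\P_x$, $x\ge0$.

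Assume \eqref{eq:ladder}. By the strong Markov property at the first down-crossing, the laws $\P_x(O_1\in\cdot)$, $x\ge0$, are tight. Hence so are the laws $\P_x(O_2\in\cdot)$, $x\in\ZZ$. Uniform convergence follows by conditioning on $O_2$ and using Theorem~\ref{thm:weak}. For arithmetic or spread out $X$, Proposition~\ref{prop:small} with a large $b$ gives $\P_x(O_3\in\cdot)\ge\mu/2$ for all $x$. This is Doeblin's condition, and it yields the uniform geometric bound.

If \eqref{eq:ladder} fails, then $O_1\to\infty$ in $\P_x$-probability as $x\to\infty$. By induction the same is true of each $O_n$. Hence for every $n$, the supremum over $x$ of either distance to $\pi_+$ equals $1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A question on the potential kernel}
For $\ZZ=\Z$ we have $R(x)=a(x)+a(-x)$, where $a$ is the potential kernel of the walk. Uchiyama~\cite{Uch} compares this function with $x/m(x)$, where $m(x):=\int_0^x\E(|X|-y)^+dy$ lies between $xw(x)/2$ and $xw(x)$. He proves that $R(x)m(x)/x$ is bounded under his condition (H), which he shows to be equivalent to condition (c) of Theorem~\ref{thm:geom}. He leaves open whether (H) is necessary. Proposition~\ref{prop:R} shows that it is.

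\subsection{Further questions}
Propositions~\ref{prop:shift} and~\ref{prop:occ} use only the recurrence of $S$. For a recurrent walk with $\E|X|=\infty$, the proof of Theorem~\ref{thm:weak} gives $c_0\E X^+\le1$, so $c_0=0$. Since $\P_x(O_n\in\cdot)\le\nu_n^x$, the overshoots then tend to infinity in probability.

We have not determined the rate of convergence when \eqref{eq:crit} fails, or the rate in Theorem~\ref{thm:weak} for increments that are neither arithmetic nor spread out.

\end{document}
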